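\documentclass[12pt,a4paper]{amsart}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\DL}{\mathrm{Q}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Tor}{\mathrm{Tor}}
\def\co{\colon\thinspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{E-infinity Algebras with Polynomial Homotopy on One Generator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fung asked for the actions of the Dyer--Lashof operations on $\F_2[u]$ with $|u|=2$, as a step towards classifying the $E_\infty$ ring spectra with this homotopy ring. We show that there are exactly four. More generally, we determine all actions on $k[u]$ and on the graded field $k[u^{\pm1}]$, for every perfect field $k$ of positive characteristic and every $|u|>0$.

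Three of the four actions come from classical $E_\infty$ algebras, and we construct an $E_\infty$ algebra that realizes the fourth. We also classify the $E_\infty$ $H\F_2$--algebras with homotopy ring $\F_2[u]$, $|u|=2$, and $\DL^4u\neq0$. They correspond to the $2$--adic units, so there are uncountably many. Finally, we decide which of the actions on $\F_p[u]$ can occur on the same underlying $E_\infty$ ring spectrum.
\end{abstract}

\maketitle

\section{Introduction}

Fung posed the problem of classifying the $E_\infty$ ring spectra with homotopy ring $\F_2[u]$, where $|u|=2$. As a first step, he asked for all actions of the Dyer--Lashof operations on this ring \cite[Appendix]{Fung}. Three actions come from classical examples: the formal algebra, the theory of Boyer, Lawson, Lima-Filho, Mann and Michelsohn \cite{BLLMM}, and the topological Hochschild homology of $\F_2$. A result of Totaro, recorded in \cite{Fung}, says that exactly one action satisfies $\DL^4u\neq0$. Fung goes on to study the case $\DL^4u=0$, which to our knowledge has remained open. For the corresponding problem about associative DGAs, see Dwyer, Greenlees and Iyengar \cite{DGI} and Bay{\i}nd{\i}r and Land \cite{BL}.

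In this work, we solve the problem about Dyer--Lashof operations at every prime and for a generator of any positive degree. We then turn to the $E_\infty$ algebras that realize these actions.

\begin{definition}
A \textit{Dyer--Lashof structure} on a graded commutative $\F_p$--algebra consists of additive operations $\DL^i$, $i\in\Z$, and for odd $p$ also $\beta\DL^i$, that satisfy the instability, unit and $p$th power conditions, the Cartan formula and the Adem relations of \cite[III.1.1]{BMMS}. A structure is \textit{realized} by a commutative $H\F_p$--algebra if it is isomorphic to the structure on the homotopy ring of that algebra.
\end{definition}

Such a structure is the same thing as an $H_\infty$ $H\F_p$--algebra structure, see \cite[Theorem 4]{Lawson}. To treat all primes together, we write $\|a\|=|a|$ for $p=2$ and $\|a\|=|a|/2$ for odd $p$. The lowest operation on $a$ is then $\DL^{\|a\|}a=a^p$. We call a structure \textit{trivial} if all other operations vanish. The non-trivial structures are described by the following power series over $\F_p$:
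\[
h_1(X)=\frac1{1-X},\qquad
h_2(X)=\sum_{j\geq1}X^{(p^j-p)/(p-1)},\qquad
h_3(X)=(1+X^p)^{-1/(p-1)}.
\]

\begin{theorem}\label{thm class}
Let $k$ be a perfect field of characteristic $p$, and let $\|u\|=d=p^ed'$, where $d'$ is a positive integer prime to $p$. If $d'$ does not divide $p-1$, the only Dyer--Lashof structure on $k[u]$ is the trivial one. If $d'$ divides $p-1$, the non-trivial structures are in bijection with the pairs $(h,\lambda)$ with $h\in\{h_1,h_2,h_3\}$ and $\lambda\in k^\times$. The structure attached to $(h,\lambda)$ is determined by
\begin{equation}\label{eq main}
\sum_{j\geq0}(-1)^j\DL^{d+j}(u)\,X^j=u^p\,h\big(\lambda Xu^{(p-1)/d}\big)^d.
\end{equation}
The same classification holds for $k[u^{\pm1}]$.
\end{theorem}

Since $h^d$ is a series in $X^{p^e}$, only integral powers of $u$ occur in \eqref{eq main}. We say that the structure is of \textit{Tate type}, \textit{B\"okstedt type} or \textit{translation type} when $h$ is $h_1$, $h_2$ or $h_3$ respectively. The case $d=2$ of the following corollary answers Fung's question about Dyer--Lashof operations.

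\begin{corollary}\label{cor four}
Let $|u|=d$ be a power of $2$. There are exactly four Dyer--Lashof structures on $\F_2[u]$. In each of them, $\DL^{dr}u=u^{r+1}$ for the values of $r$ below, and all other operations on $u$ vanish.
\begin{enumerate}
\item Trivial: $r=1$.
\item Tate type: all $r\geq1$.
\item B\"okstedt type: $r=2^j-1$ with $j\geq1$.
\item Translation type: all odd $r\geq1$.
\end{enumerate}
\end{corollary}

The classical examples give the first three structures for $d=2$. We construct an algebra with the fourth.

\begin{theorem}\label{thm real}
The structure of translation type on $\F_2[u]$ is realized by a commutative $H\F_2$--algebra whenever $|u|$ is a power of $2$. For $|u|=1$ and $|u|=2$, all four structures are realized.
\end{theorem}

The operations do not determine the algebra. For Tate type, we give the complete $E_\infty$ classification.

\begin{theorem}\label{thm Tate}
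Let $p$ be any prime and let $|u|=2$. The equivalence classes of commutative $H\F_p$--algebras whose homotopy ring is $\F_p[u]$ with a structure of Tate type are in bijection with $\Z_p^\times$.
\end{theorem}

In particular, the single action found by Totaro has uncountably many realizations. In higher degrees, the proof shows that a structure of Tate type may have none. The use of Mandell's theorem for such a non-existence result follows Lawson \cite{Lawson}.

\begin{corollary}\label{cor Hopf}
Some structure of Tate type on $\F_p[u]$ is realized if and only if $p=2$ and $|u|\in\{1,2,4\}$, or $p$ is odd and $\|u\|$ divides $p-1$.
\end{corollary}

Bay{\i}nd{\i}r showed that the operations on a commutative $H\F_p$--algebra can depend on more than its underlying commutative $\Sp$--algebra, but that they do not when $\pi_1$ vanishes \cite[Example 5.1 and Theorem 1.6]{Bay}. Among our structures, there is exactly one instance of this dependence.

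\begin{theorem}\label{thm top}
Let $R$ and $R'$ be commutative $H\F_p$--algebras with homotopy ring $\F_p[u]$, $|u|>0$, that are equivalent as commutative $\Sp$--algebras. Then their Dyer--Lashof structures are isomorphic, unless $p=2$, $|u|=1$, one is of Tate type and the other is of B\"okstedt type. This exception occurs.
\end{theorem}

\begin{remark}
We settle only part of Fung's problem at the $E_\infty$ level. Theorem \ref{thm Tate} solves it for $H\F_2$--algebras with $\DL^4u\neq0$. For the other three structures we have existence, but no classification of the realizations. We do not treat $E_\infty$ rings without an $H\F_p$--algebra structure, and we do not know whether translation type is realized at odd primes.
\end{remark}

Section \ref{sec previous} reviews the classical examples, and Section \ref{sec total} expresses the Adem relations as the symmetry of a power series. We solve the resulting functional equation in Section \ref{sec class}. The new algebras are constructed in Section \ref{sec real}. Theorems \ref{thm Tate} and \ref{thm top} are proved in Sections \ref{sec Tate} and \ref{sec top}.

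\textbf{Notation} Gradings are homological, so the cochain algebra $C^*(M;\F_p)$ of a space $M$ has its homotopy in non-positive degrees. We identify commutative $H\F_p$--algebras with $E_\infty$ $\F_p$--DGAs \cite{RS}. Limits and relative tensor products of such algebras are derived, and $\tau_{\geq0}$ is the connective cover.

\section{Previous examples}\label{sec previous}

The algebras in this section are well known. We record where they appear in Corollary \ref{cor four}.

\begin{example}\label{ex formal}
A graded commutative algebra with zero differential is an $E_\infty$ DGA. Its structure maps factor through strict symmetric powers, so its Dyer--Lashof structure is trivial.
\end{example}

\begin{example}\label{ex Tate}
Let $M$ be a space with $H^*(M;\F_p)=\F_p[v]$. Then $\tau_{\geq0}\big(C^*(M;\F_p)[v^{-1}]\big)$ has homotopy ring $\F_p[u]$ with $u=v^{-1}$. Since $\DL^0v=v$, it is of Tate type, see Remark \ref{rem Q0}. For $p=2$, the spaces $\mathbb{RP}^\infty$, $\mathbb{CP}^\infty$ and $\mathbb{HP}^\infty$ give $|u|=1$, $2$ and $4$. The first of these algebras is the connective cover of the Tate construction $H\F_2^{tC_2}$.
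\end{example}

\begin{example}\label{ex THH}
By B\"okstedt's theorem, $\pi_*\THH(\F_2)=\F_2[u]$ with $|u|=2$. Its operations are computed in \cite{Fung}, following Lawson, and we recall how. Let $\mathcal A_*=\F_2[\zeta_1,\zeta_2,\dots]$ be the dual Steenrod algebra, where $\zeta_j$ is the conjugate of the Milnor generator $\xi_j$. The suspension $\mathcal A_*\to\pi_{*+1}\THH(\F_2)$ commutes with the operations, kills decomposables and sends $\zeta_j$ to $u^{2^{j-1}}$ \cite[Section 5]{AR}. Hence $\DL^{2r}u$ is the suspension of $\DL^{2r}\zeta_1$. This class is decomposable unless its degree $2r+1$ has the form $2^{j+1}-1$, in which case it is $\zeta_{j+1}$ \cite[III.2.2]{BMMS}. So $\THH(\F_2)$ is of B\"okstedt type.
\end{example}

\begin{example}\label{ex two}
The cyclotomic Frobenius and the circle-equivariant map $\THH(\F_2)\to H\F_2$ give maps of commutative $\Sp$--algebras
\[
H\F_2\to\THH(\F_2)\to\THH(\F_2)^{tC_2}\to H\F_2^{tC_2}.
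\]
The composite defines a second $H\F_2$--algebra structure on $\tau_{\geq0}H\F_2^{tC_2}$, whose homotopy ring is $\F_2[u]$ with $|u|=1$. The middle map inverts B\"okstedt's generator \cite[Corollary IV.4.13]{NS}, so that generator is sent to $u^2$. Since $\DL^{2r}(u^2)=(\DL^ru)^2$, Example \ref{ex THH} shows that the second structure is of B\"okstedt type.
\end{example}

\section{The total Dyer--Lashof operation}\label{sec total}

Let $K$ be a graded commutative $\F_p$--algebra, concentrated in even degrees if $p$ is odd. For odd $p$, the operations $\beta\DL^i$ then vanish and the axioms involving them hold automatically. For $a\in K$ with $\|a\|=n$, put
\[
P_X(a)=\sum_{j\geq0}(-1)^j\DL^{n+j}(a)\,X^j.
\]
The axioms other than the Adem relations say that $P_X\co K\to K[[X]]$ is a ring homomorphism, that $P_X(a)\equiv a^p$ modulo $X$, and that the coefficient $a_j$ of $X^j$ in $P_X(a)$ satisfies $\|a_j\|=pn+(p-1)j$. We extend $P_X$ continuously to a homomorphism $K[[Y]]\to K[[X,Y]]$ by sending $Y$ to
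\[
Z=Y(Y-X)^{p-1}.
\]
Both of the polynomials
\begin{equation}\label{eq Dickson}
X^p+Z=\frac{X^{p+1}-Y^{p+1}}{X-Y}\qquad\text{and}\qquad XZ=XY(Y-X)^{p-1}
\end{equation}
are symmetric in $X$ and $Y$.

The next lemma is a form of the description of the Adem relations due to Bullett and Macdonald \cite{BM} and Steiner \cite{Steiner}; see also Bisson and Joyal \cite{BJ}. We include the proof to fix the signs.

\begin{lemma}\label{lem Adem}
The Adem relations hold on $a$ if and only if $P_XP_Y(a)$ is symmetric in $X$ and $Y$.
\end{lemma}

\begin{proof}
Write $P_XP_Y(a)=\sum a_{ij}X^iZ^j$. Fix the total degree $i+pj$ and set $X=1$. Then $Z$ is a local coordinate at $Y=0$, with $dZ/Z=dY/(Y(1-Y))$. If the series is symmetric, the chosen component equals $\sum a_{i'j'}Y^{i'}(1-Y)^{(p-1)j'}$. Multiplying by $Z^{-j}\,dZ/Z$ and taking the residue gives
\begin{equation}\label{eq Adem}
a_{ij}=\sum_{i'+pj'=i+pj}(-1)^{j-i'}\binom{(p-1)(j'-j)-1}{j-i'}a_{i'j'}.
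\end{equation}
Put $s=n+j$, $r=pn+(p-1)j+i$ and $m=n+j'$. The condition $i>j$ becomes $r>ps$, and \eqref{eq Adem} becomes the Adem relation
\[
\DL^r\DL^sa=\sum_m(-1)^{r+m}\binom{(p-1)(m-s)-1}{pm-r}\DL^{r+s-m}\DL^ma.
\]

Conversely, suppose that \eqref{eq Adem} holds for all $i>j$. For $i\leq j$, the polynomial $(X^p+Z)^{j-i}(XZ)^i$ is symmetric, and its term of highest degree in $Z$ is $X^iZ^j$. By subtracting multiples of these polynomials in each total degree, we arrange that $a_{ij}=0$ for $i\leq j$. The difference still satisfies \eqref{eq Adem} for $i>j$. Only terms with $i'\leq j<j'$ contribute to that equation, so the difference is zero.
\end{proof}

\section{Proof of Theorem \ref{thm class}}\label{sec class}

We work in the perfect ring $\bigcup_nk[[X^{1/p^n},Y^{1/p^n}]]$. Its elements with constant term $1$ form a uniquely divisible group, so their rational powers are well defined. For a series $f$, let $f^\sigma$ be obtained by raising its coefficients to the $p$th power. Thus $f^\sigma(X^p)=f(X)^p$. For a series $\Gamma$ in $X$ with constant term $1$, put
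\[
S_\Gamma(X,Y)=\Gamma(X)^p\;\Gamma^\sigma\!\left(\frac{Y(Y-X)^{p-1}}{\Gamma(X)}\right).
\]

\begin{proof}[Proof of Theorem \ref{thm class}]
An element $a\in k$ is a $p^n$th power for every $n$. So $P_X(a)$ is a series in $X^{p^n}$ for every $n$, and $P_X(a)=a^p$. A homomorphism $P_X$ as in Section \ref{sec total} is therefore given by a formula
\[
P_X(u)=\sum_{j\geq0}g_jX^ju^{p+j(p-1)/d},
\]
where $g(X)=\sum g_jX^j\in k[[X]]$ has constant term $1$ and
\begin{equation}\label{eq support}
g_j=0\quad\text{unless}\quad d\mid j(p-1).
\end{equation}
This description applies to both $k[u]$ and $k[u^{\pm1}]$. Since $P_XP_Y$ and $P_YP_X$ are ring homomorphisms, Lemma \ref{lem Adem} need only be checked on $u$. By homogeneity we may set $u=1$ after computing $P_XP_Y(u)$. The result is
\[
\sum_jg_j^pZ^jg(X)^{p+j(p-1)/d}=g(X)^p\,g^\sigma\big(Z/\Gamma(X)\big),\qquad\text{where }\Gamma=g^{(1-p)/d}.
\]
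Raising this series to the power $(1-p)/d$ gives $S_\Gamma$. So $g$ defines a Dyer--Lashof structure if and only if $S_\Gamma$ is symmetric. By Proposition \ref{prop equation} below, this happens exactly when $g=1$ or $g=h(\lambda X)^d$, and the pair $(h,\lambda)$ is unique.

We still have to impose \eqref{eq support}. The smallest positive exponent in $h_1^d$ is $p^e$, and in $h_2^d$ and $h_3^d$ it is $p^{e+1}$. In each case it divides all other exponents. Hence \eqref{eq support} holds if and only if $d'$ divides $p-1$.
\end{proof}

For $k=\F_2$ and $d=2^e$, the right side of \eqref{eq main} is $u^2h(X^du)$. Corollary \ref{cor four} follows by reading off coefficients.

\begin{remark}\label{rem Q0}
Let $v=u^{-1}$ and $n\geq0$. Then $\DL^0(v^n)$ is $(-1)^{nd}$ times the coefficient of $X^{nd}$ in $P_X(v^n)$. For Tate type, this gives $\DL^0(v^n)=\lambda^{nd}v^n$. For all other structures $P_X(v)$ is a series in $X^{p^{e+1}}$, so $\DL^0v=0$. Thus Tate type is characterized by $\DL^0v\neq0$.
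\end{remark}

We now solve the functional equation.

\begin{proposition}\label{prop equation}
Let $\Gamma\in k[[X^{1/p^e}]]$ have constant term $1$, with $\Gamma\neq1$. Then $S_\Gamma$ is symmetric if and only if $\Gamma=h(\lambda X)^{1-p}$ for some $h\in\{h_1,h_2,h_3\}$ and $\lambda\in k^\times$. Different pairs $(h,\lambda)$ give different series.
\end{proposition}

\begin{proof}
\textit{Step 1: the three solutions.} Replacing $\Gamma(X)$ by $\Gamma(\lambda X)$ replaces $S_\Gamma(X,Y)$ by $S_\Gamma(\lambda X,\lambda Y)$. So we take $\lambda=1$ and write $\Gamma_i=h_i^{1-p}$. For $\Gamma_1=(1-X)^{p-1}$ and $\Gamma_3=1+X^p$, we have
\[
S_{\Gamma_1}=\big(1-(X^p+Z)+XZ\big)^{p-1}\qquad\text{and}\qquad S_{\Gamma_3}=1+(X^p+Z)^p.
\]
These are symmetric by \eqref{eq Dickson}.

For $\Gamma_2$, substitute $X=s^{p-1}$ and $Y=t^{p-1}$. Then $Z=\psi^{p-1}$ with $\psi=t^p-s^{p-1}t$. The additive series $\ell(z)=\sum_{j\geq1}z^{p^j}$ satisfies
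\[
h_2(s^{p-1})=\ell(s)/s^p,\qquad \ell(z)=z^p+\ell(z)^p,\qquad \ell(z^p-z)=-z^p.
\]
With $y=t\ell(s)/s$, the first two identities give $\psi\,h_2(X)=y^p-y+t^p$. Therefore
\[
S_{\Gamma_2}^{1/(1-p)}=h_2(X)^p\,h_2\big((\psi\,h_2(X))^{p-1}\big)
=\frac{\ell(y^p-y+t^p)}{\psi^p}
=\left(\frac{s\ell(t)-t\ell(s)}{st^p-s^pt}\right)^p,
\]
which is symmetric.

We will need an equation for $\Gamma_2$. We have $1/h_2(X)=1-\ell(s)^{p-1}$ and $X^p/\Gamma_2=\ell(s)^{p-1}$. It follows that $\Gamma_2-X^p=\Gamma_2/h_2=h_2^{-p}$, that is,
\begin{equation}\label{eq Gamma2}
\Gamma_2=1+X^p-(X^p/\Gamma_2)^p.
\end{equation}
In particular, $\Gamma_2$ has a non-zero term in $X^{p^2}$ and $\Gamma_3$ does not. Together with the lowest terms of the three series, this proves the last assertion.

\medskip
\textit{Step 2: the lowest power of $Y$.} Suppose now that $S_\Gamma$ is symmetric. Let $cX^m$ be the lowest term of $\Gamma-1$. Let $q=p^a$, with $a\in\Z$, be maximal such that $\Gamma(X)=H(X^q)$ for some $H\in k[[z]]$. Then $q\leq m$ and $H'\neq0$. We expand both sides of the symmetry in increasing powers of $Y$. On one side,
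\begin{equation}\label{eq left}
S_\Gamma(X,Y)=\Gamma(X)^p+c^pX^{(p-1)m}\Gamma(X)^{p-m}\,Y^m+\cdots.
\end{equation}
For the other side, write $X(X-Y)^{p-1}/\Gamma(Y)=X^p+\varepsilon$. The lowest term of $\varepsilon$ is $\varepsilon_0Y^\mu$, where $\mu=\min(1,m)$ and
\[
\varepsilon_0=\begin{cases}-cX^p&\text{if }m<1,\\ X^{p-1}(1-cX)&\text{if }m=1,\\ X^{p-1}&\text{if }m>1.\end{cases}
\]
We have $S_\Gamma(Y,X)=\Gamma(Y)^pH^\sigma(X^{pq}+\varepsilon^q)$. The first factor is $1$ modulo $Y^{pm}$, and $q\mu<pm$. Taylor expansion of the second factor therefore gives
\begin{equation}\label{eq right}
S_\Gamma(Y,X)=\Gamma(X)^p+H'(X^q)^p\,\varepsilon_0^q\,Y^{q\mu}+\cdots.
\end{equation}
The displayed coefficients in \eqref{eq left} and \eqref{eq right} are non-zero, so $m=q\mu$. Since $q\leq m$ and $\mu\leq1$, this forces $m=q\geq1$. Thus $H=1+cz+\cdots$, and
\begin{equation}\label{eq ode}
c^pX^{(p-1)q}\,\Gamma^{p-q}=H'(X^q)^p\,\varepsilon_0^q.
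\end{equation}

\medskip
\textit{Step 3: the possible values of $q$.} Suppose that $q=1$. Then \eqref{eq ode} reads $c^p\Gamma^{p-1}=(\Gamma')^p(1-cX)$. With $U=c\Gamma/\Gamma'$, this says that $\Gamma=U^p/(1-cX)$. Taking logarithmic derivatives gives $\Gamma'/\Gamma=c/(1-cX)$. Hence $U=1-cX$ and $\Gamma=\Gamma_1(cX)$.

Suppose that $q\geq p$. Then $\varepsilon_0=X^{p-1}$, and the $p$th root of \eqref{eq ode} is
\[
H'=cH^{-q/p}\cdot H.
\]
If $q\geq p^2$, the factor $cH^{-q/p}$ has derivative zero. The $p$th derivative of $H$ is then $(cH^{-q/p})^pH\neq0$, which is impossible in characteristic $p$. So $q=p$ and $H'=c$. This means that
\[
\Gamma=1+cX^p+\Phi(X),\qquad \Phi(X)=F(X^{p^2}),\qquad F(z)=\gamma z+\cdots\in zk[[z]],
\]
where $\gamma$ may be zero.

\medskip
\textit{Step 4: the case $q=p$.} We have $S_\Gamma=1+c^p(X^p+Z)^p+\Psi$, where
\[
\Psi(X,Y)=\Phi(X)^p+\Gamma(X)^p\,\Phi^\sigma\big(Z/\Gamma(X)\big).
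\]
So $\Psi$ is symmetric. The coefficient of $Y^{p^2}$ in $\Psi(X,Y)$ is $\gamma^pX^{(p-1)p^2}\Gamma^{p-p^2}$. To find the same coefficient in
\[
\Psi(Y,X)=\Phi(Y)^p+\Gamma(Y)^p\,F^\sigma\big(X^{p^3}+\varepsilon^{p^2}\big),
\]
note that $Y^{p^3}$ divides $\Phi(Y)^p$, that $\Gamma(Y)^p=1+c^pY^{p^2}+\cdots$ and that $\varepsilon=X^{p-1}Y+\cdots$. The coefficient is $c^p\Phi^p+X^{(p-1)p^2}F'(X^{p^2})^p$. Equating the two and taking $p$th roots gives
\[
\gamma X^{p^2-p}\,(1+cX^p+\Phi)\,\Gamma^{-p}=c\,\Phi+X^{p^2-p}F'(X^{p^2}).
\]
Both $\Phi$ and $\Gamma^p$ are series in $z=X^{p^2}$, with $\Gamma^p=1+c^pz+F^p$. We separate the exponents of $X$ that are congruent to $0$ and to $-p$ modulo $p^2$, and obtain
\begin{equation}\label{eq pair}
F=\frac{\gamma z}{\Gamma^p}\qquad\text{and}\qquad F'=\frac{\gamma(1+F)}{\Gamma^p}.
\end{equation}
Write $c=\lambda^p$. If $\gamma=0$, then $F=0$ and $\Gamma=\Gamma_3(\lambda X)$.

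Suppose that $\gamma\neq0$. By the first equation in \eqref{eq pair}, the coefficient of $z$ in $F'$ is $-2\gamma c^p$. By the second, it is $\gamma(\gamma-c^p)$. Hence $\gamma=-c^p$, and the first equation becomes
\[
\Gamma=1+cX^p-(cX^p/\Gamma)^p.
\]
This determines the coefficients of $\Gamma$ recursively. By \eqref{eq Gamma2}, we conclude that $\Gamma=\Gamma_2(\lambda X)$.
\end{proof}

\section{Examples of translation type}\label{sec real}

In this section $p=2$, and we use the lower indexing $\DL_ja=\DL^{|a|+j}a$. We construct an algebra with homotopy ring $\F_2[b]$, where $|b|=-1$, in which
\begin{equation}\label{eq translation}
P_X(b)=b^2+X^2.
\end{equation}
Equation \eqref{eq translation} is preserved when we add to $b$ a class with trivial operations. This is the reason for the name of the type, and it is also the basis of the construction. We let such translations act on a free algebra, form their invariants, and take the fiber over a suitable point of the invariants.

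\begin{proof}[Proof of Theorem \ref{thm real}]
Let $\mathcal E$ be the Barratt--Eccles operad in chain complexes over $\F_2$, with $\mathcal E(0)=\F_2$. Let $F$ be the free $\mathcal E$--algebra on a cycle $b$ of degree $-1$. By \cite[IX.2.1]{BMMS}, we have $\pi_*F=W[b]$, where $W$ is the polynomial algebra on the classes
\begin{equation}\label{eq gens}
\DL_{j_1}\cdots\DL_{j_n}b,\qquad n\geq1,\quad 1\leq j_1\leq\cdots\leq j_n.
\end{equation}

For $0\leq e<\infty$, let $B_e=\F_2[y]/(y^{2^e})$, and let $B_\infty=\F_2[y]$. These are commutative Hopf algebras with zero differential, where $y$ is primitive of degree $-1$. The tensor product of an $\mathcal E$--algebra with a strictly commutative algebra is again an $\mathcal E$--algebra. Since $F$ is free, there is a unique map of $\mathcal E$--algebras
\[
\rho\co F\to F\otimes B_e,\qquad \rho(b)=b\otimes1+1\otimes y.
\]
It is strictly coassociative and counital, as can be checked on $b$. The cobar construction $F\otimes B_e^{\otimes\bullet}$ is therefore a cosimplicial $\mathcal E$--algebra. Let $F_e$ be its homotopy limit. The quotient maps between the Hopf algebras give maps of commutative $H\F_2$--algebras
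\[
F_\infty\to F_e\to F_0=F.
\]

The operations are additive, and $\DL_jy=0$ for $j\geq1$. So $\rho_*$ sends each generator $a$ in \eqref{eq gens} to $a\otimes1$. It follows that $\pi_*F$ is a cofree $B_e$--comodule. Its primitives are $W[b^{2^e}]$ for finite $e$, and $W$ for $e=\infty$. The $E_2$ page of the Bousfield--Kan spectral sequence is thus concentrated on the zero line, and the spectral sequence converges completely. As subrings of $\pi_*F$, we obtain
\[
\pi_*F_\infty=W\qquad\text{and}\qquad\pi_*F_e=W[b^{2^e}].
\]

By Lemma \ref{lem point} below, there is a map $F_\infty\to H\F_2$ that sends $\DL_2b$ to $1$. Using this map, define
\[
T_e=F_e\otimes_{F_\infty}H\F_2\qquad(0\leq e<\infty).
\]
Since $\pi_*F_e$ is free over $W$, we have $\pi_*T_e=\F_2[b^{2^e}]$, and $T_e\to T_0$ induces the inclusion into $\F_2[b]$. For $j\geq1$ with $j\neq2$, the class $\DL_jb\in W$ has non-zero degree, so it maps to zero in $\pi_*T_0$. Hence \eqref{eq translation} holds in $\pi_*T_0$.

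Put $d=2^e$ and $v=b^d$. Then $P_X(v)=v^2+X^{2d}$ in $\pi_*T_e$. The algebra $\tau_{\geq0}(T_e[v^{-1}])$ has homotopy ring $\F_2[u]$ with $u=v^{-1}$ of degree $d$, and
\[
P_X(u)=\frac{u^2}{1+X^{2d}u^2}=u^2h_3(X^du).
\]
This is the structure of translation type. For $|u|=1$ and $|u|=2$, the other three structures are realized in Section \ref{sec previous}.
\end{proof}

\begin{lemma}\label{lem point}
There is a map of commutative $H\F_2$--algebras $F_\infty\to H\F_2$ that sends $\DL_2b\in\pi_0F_\infty$ to $1$.
\end{lemma}

\begin{proof}
The operation $\DL_j$ takes degree $n$ to degree $2n+j$. So the generators \eqref{eq gens} of negative degree are the classes $\DL_1^nb$ with $n\geq1$, and the only generator of degree zero is $w=\DL_2b$. We show that a single $E_\infty$ cell removes all negative homotopy without imposing a relation on $w$.

Let $F'$ be the free commutative $H\F_2$--algebra on a class $x$ of degree $-1$. Map it to $F_\infty$ by $x\mapsto\DL_1b$ and to $H\F_2$ by $x\mapsto0$, and put $C=F_\infty\otimes_{F'}H\F_2$. We have
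\[
\pi_*F'=\F_2[\DL_1^nx\mid n\geq0]\otimes V,
\]
where $V$ is polynomial on $\DL_2x$ and on classes of positive degree. The generators of the first factor map bijectively to the generators of $W$ of negative degree. The $E^2$ page of the K\"unneth spectral sequence for $C$ is therefore
\[
\Tor^{\pi_*F'}(W,\F_2)\cong\Tor^V(\overline W,\F_2),\qquad\overline W=W/(\DL_1^nb\mid n\geq1).
\]
Both $V$ and $\overline W$ are non-negatively graded, so $\Tor_s$ lies in total degrees at least $s$. Hence $C$ is connective and no differential reaches total degree zero. Thus $\pi_0C$ is the quotient of $\overline W_0=\F_2[w]$ by the image of $\DL_2x$. This image is $\DL_2\DL_1b=\DL^1\DL^0b$, which vanishes by an Adem relation. So $\pi_0C=\F_2[w]$. The required map is the composite
\[
F_\infty\to C\to H(\F_2[w])\xrightarrow{\,w\mapsto1\,}H\F_2,
\]
in which the middle map is the zeroth Postnikov section.
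\end{proof}

\section{Proof of Theorem \ref{thm Tate}}\label{sec Tate}

We use two results about the operation $\DL^0$. A commutative $H\F_p$--algebra is called \textit{perfect} if $\DL^0$ is bijective on its homotopy groups.

\begin{theorem}[Burklund and Subramanian {\cite[Section 1.2]{BS}}]\label{thm BS}
The inclusion of the perfect algebras into commutative $H\F_p$--algebras has a right adjoint $A\mapsto A^\flat$. The spectrum $A^\flat$ is the limit of a tower $\cdots\to A\to A$ whose maps induce $\DL^0$, and the counit is the projection to the last term.
\end{theorem}

\begin{theorem}[Mandell {\cite[Main Theorem and Characterization Theorem]{Mandell}}]\label{thm Mandell}
The contravariant functor $C^*(-;\Fb)$ embeds the homotopy category of simply connected $p$--complete spaces of finite $p$--type fully faithfully into the homotopy category of $E_\infty$ $\Fb$--algebras. An algebra $B$ lies in its image if and only if $\pi_iB=0$ for $i>0$ and for $i=-1$, $\pi_0B=\Fb$, and every $\pi_iB$ is finite dimensional and spanned by fixed points of $\DL^0$.
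\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm Tate}]
The first step works for every $|u|>0$. Let $R$ be of Tate type, and put $A=R[u^{-1}]$ and $v=u^{-1}$. The operation $\DL^0$ is bijective on $\pi_iA$ for $i\leq0$ by Remark \ref{rem Q0}, and it is zero for $i>0$ by instability. By Theorem \ref{thm BS}, the counit $A^\flat\to A$ induces the inclusion $\F_p[v]\to\F_p[v^{\pm1}]$. Hence $R\simeq\tau_{\geq0}(A^\flat[v^{-1}])$.

Conversely, let $C$ be perfect with $\pi_*C=\F_p[v]$ and $|v|<0$. Then $C[v^{-1}]$ is of Tate type by Remark \ref{rem Q0}, and it is recovered from its connective cover by inverting $u$. The adjoint map $C\to(C[v^{-1}])^\flat$ is an equivalence by the calculation just made. So it suffices to classify the perfect algebras with homotopy ring $\F_p[v]$, where $|v|=-2$. This is done in Proposition \ref{prop forms}.
\end{proof}

Let $M=K(\Z_p,2)$ and $B=C^*(M;\Fb)$. Then $\pi_*B=\Fb[y]$, where $y$ generates $H^2(M;\F_p)$. A unit $a\in\Z_p^\times$ acts on $M$ and induces an automorphism $\psi^a$ of $B$. Let $\mathrm{Fr}$ denote the Frobenius of $\Fb$, and also the automorphism of $B$ that it induces through the coefficients. We define $C_a$ to be the equalizer of $\psi^a\circ\mathrm{Fr}$ and the identity of $B$, taken in commutative $H\F_p$--algebras.

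\begin{proposition}\label{prop forms}
Each $C_a$ is perfect, with homotopy ring $\F_p[v]$ and $|v|=-2$. Every perfect algebra with this homotopy ring is equivalent to $C_a$ for exactly one $a\in\Z_p^\times$.
\end{proposition}

\begin{proof}
On $\pi_{-2n}B$, the map $\psi^a\circ\mathrm{Fr}-1$ sends $\alpha y^n$ to $(a^n\alpha^p-\alpha)y^n$. It is surjective, and its kernel is $\F_p\cdot(\alpha_0y)^n$, where $a\alpha_0^{p-1}=1$. So $\pi_*C_a=\F_p[v]$ with $v=\alpha_0y$, and the map $C_a\otimes\Fb\to B$ is an equivalence. The operation $\DL^0$ is injective on $\pi_*B$. It is therefore bijective on the finite groups $\pi_iC_a$.

Now let $C$ be any perfect algebra with this homotopy ring. On each non-zero homotopy group of $C\otimes\Fb$, the operation $\DL^0$ is a non-zero Frobenius-semilinear self-map of a line, so it has a non-zero fixed point. By Theorem \ref{thm Mandell}, we have $C\otimes\Fb\simeq C^*(M';\Fb)$ for a simply connected $p$--complete space $M'$. Taking fixed points of $\DL^0$ shows that $H^*(M';\F_p)$ is polynomial on a class of degree $2$. As there is no odd cohomology, this class lifts to $H^2(M';\Z_p)$ and defines an equivalence $M'\to M$. Thus $C\otimes\Fb\simeq B$.

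By a semilinear automorphism of $B$, we mean an equivalence of $\Fb$--algebras from $B$ to its restriction of scalars along $\mathrm{Fr}$. By full faithfulness in Theorem \ref{thm Mandell}, every semilinear automorphism is homotopic to $\psi^a\circ\mathrm{Fr}$ for a unique $a$. Let $a(C)$ be the unit that corresponds to $1\otimes\mathrm{Fr}$ under an equivalence $C\otimes\Fb\simeq B$. Another choice of equivalence conjugates $\psi^a\circ\mathrm{Fr}$ by some $\psi^{a'}$. This has no effect, since $\psi^{a'}$ commutes with both $\psi^a$ and $\mathrm{Fr}$. So $a(C)$ is an invariant of $C$.

By the exact sequence $0\to\F_p\to\Fb\xrightarrow{\mathrm{Fr}-1}\Fb\to0$, the algebra $C$ is the equalizer of $1\otimes\mathrm{Fr}$ and the identity of $C\otimes\Fb$. Hence $C\simeq C_{a(C)}$. Finally, the canonical map $\iota\co C_a\to B$ satisfies $\psi^a\circ\mathrm{Fr}\circ\iota\simeq\iota$. By adjunction, the equivalence $C_a\otimes\Fb\to B$ carries $1\otimes\mathrm{Fr}$ to $\psi^a\circ\mathrm{Fr}$. So $a(C_a)=a$.
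\end{proof}

\begin{proof}[Proof of Corollary \ref{cor Hopf}]
The listed degrees occur by Example \ref{ex Tate}. For odd $p$, one uses the Borel construction of $K(\Z_p,2)$ by the subgroup of order $\|u\|$ in $\Z_p^\times$.

Conversely, let $R$ be of Tate type with $|u|\geq2$. By Theorem \ref{thm class}, $|u|$ is even. Applying Theorem \ref{thm Mandell} to $R[u^{-1}]^\flat\otimes\Fb$, as above, gives a simply connected $p$--complete space whose mod $p$ cohomology is polynomial on one class of degree $|u|$. Its cohomology with coefficients in $\Z_p$ is then polynomial on one class too, and the space is the classifying space of a connected $p$--compact group of rank one. By \cite[Theorem 9.7]{DW}, this cohomology ring is rationally the ring of invariants of a finite subgroup $G\subseteq\Z_p^\times$ acting on $\Q_p[y]$, where $y$ has cohomological degree $2$. So $|u|=2|G|$. The order of $G$ divides $2$ if $p=2$, and it divides $p-1$ if $p$ is odd.
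\end{proof}

\section{Proof of Theorem \ref{thm top}}\label{sec top}

We use two facts about the operations on the mod $2$ dual Steenrod algebra, both due to Steinberger \cite[III.2.2]{BMMS}. First, $\xi_1$ generates $\mathcal A_*$ as an algebra with Dyer--Lashof operations. Second,
\[
1+\xi_1+\DL^1\xi_1+\DL^2\xi_1+\cdots=(1+\xi_1+\xi_2+\cdots)^{-1}.
\]
The components of the right side in degrees $3$, $4$ and $6$ are $\xi_1^3+\xi_2$, $\xi_1^4$ and $\xi_1^6+\xi_2^2$. Hence
\begin{equation}\label{eq xi}
\DL^3\xi_1=\xi_1^4\qquad\text{and}\qquad\DL^5\xi_1=(\DL^2\xi_1)^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm top}]
If $|u|\geq2$, then $\pi_1R=\pi_1R'=0$ and the result is \cite[Theorem 1.6]{Bay}. So let $p=2$ and $|u|=1$, and let $f\co R\to R'$ be an equivalence of commutative $\Sp$--algebras. It extends to a map of commutative $H\F_2$--algebras $g\co H\F_2\wedge R\to R'$. Restricting $g$ to $H\F_2\wedge H\F_2$ along the unit of $R$ gives a homomorphism $\theta\co\mathcal A_*\to\pi_*R'$ that preserves the operations. Either $\theta(\xi_1)=0$ or $\theta(\xi_1)=u$.

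In the first case, we argue as in the proof of \cite[Theorem 7.1]{Bay}. Since $\xi_1$ generates $\mathcal A_*$, the map $\theta$ vanishes in positive degrees. Let $\mu\co H\F_2\wedge R\to R$ be the action map. The ring $\pi_*(H\F_2\wedge R)$ is generated by $\mathcal A_*$ and the Hurewicz image of $\pi_*R$, and the homomorphisms $g_*$ and $f_*\mu_*$ agree on both. So $g_*=f_*\mu_*$. The maps $g_*$ and $\mu_*$ preserve the operations and $\mu_*$ is surjective. Therefore $f_*$ preserves the operations.

In the second case, \eqref{eq xi} gives $\DL^3u=u^4$ and $\DL^5u=(\DL^2u)^2$ in $\pi_*R'$. By Corollary \ref{cor four}, the first relation excludes the trivial structure and the second excludes translation type.

If the structures on $\pi_*R$ and $\pi_*R'$ are not isomorphic, then both $f$ and its inverse fall under the second case. So one of the two algebras is of Tate type and the other is of B\"okstedt type. This occurs for the two $H\F_2$--algebra structures on $\tau_{\geq0}H\F_2^{tC_2}$ in Examples \ref{ex Tate} and \ref{ex two}.
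\end{proof}

\end{document}
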